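# A short proof of the core Ingram conjecture for Fibonacci-like tent maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruin and Štimac proved that Fibonacci-like tent maps with different slopes have non-homeomorphic core inverse limits. We give a short proof that recovers the slope by counting symmetric intervals around a point. It applies to a larger class of maps.

## 1. Introduction

For $1<s\le 2$, the tent map $T_s(x)=\min\{sx,s(1-x)\}$ on its core is affinely conjugate to
$$f_s(x)=1-s|x|\quad\text{on}\quad I_s=[1-s,1].$$
The core inverse limit is
$$X_s=\{(x_0,x_1,\dots): x_k\in I_s,\ f_s(x_{k+1})=x_k\},$$
with metric $\sum_k2^{-k}|x_k-x'_k|$ and projections $\pi_k(x)=x_k$. For $s=1$ it is a point. We write $c_i=f_s^i(0)$, and $[a,b]$ for the interval between $a$ and $b$ in either order.

Let $D_n$ be the image under $f_s^n$ of a maximal interval of monotonicity ending at $0$. The *cutting times* $1=S_0<S_1<\cdots$ are the $n$ with $0\in D_n$. The *kneading map* $Q$ is defined by $S_k-S_{k-1}=S_{Q(k)}$. The map is *Fibonacci-like* if $Q$ is eventually non-decreasing and
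$$Q(k+1)>Q(Q(k)+1)\quad\text{for all large }k.\tag{1}$$

**Theorem 1** (Bruin–Štimac [BŠ]). *If $1\le s<t\le2$ and $T_s,T_t$ are Fibonacci-like, then $X_s$ and $X_t$ are not homeomorphic.*

**Previous results.** Barge, Bruin and Štimac [BBŠ] proved Ingram's conjecture, the corresponding statement for all tent maps on $[0,1]$. Their proof uses a ray outside the core. For cores, the statement was proved for periodic critical points by Kailhofer [K] (simplified in [BJKK]), for finite critical orbits by Štimac [Š], and for non-recurrent critical points by Anušić, Bruin and Činč [ABČ].

The only earlier proof of Theorem 1 that I know is the 39-page one in [BŠ]. It builds special chains, classifies link-symmetric arcs, shows that homeomorphisms preserve the arc-component of the fixed point, and reconstructs the folding pattern of that component.

**What is new.** The proof below needs none of those steps. It has three parts.

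1. A limit of approximate symmetries of iterates of a tent map is an exact symmetry (§3).
2. A homeomorphism $X_s\to X_t$ matches long arcs that project injectively onto intervals of definite size in both spaces (§4).
3. The fixed point of $f_s$ lies in symmetric intervals of lengths comparable to $1,s^{-1},s^{-2},\dots$. These transfer to $f_t$, which has room for them only if $t\le s$ (§5).

This proves the more general Theorem 2, from which Theorem 1 is deduced in §6. The core conjecture for arbitrary slopes is not claimed.

**Credit.** Symmetric arcs and arc length are the basic tools of [K, Š, BBŠ]. The line through the fixed point is used in [BŠ], and the intervals $H_j$ of §5 correspond to arcs studied in [ABČ]. Proposition 4 is a relative of [BBŠ, Proposition 3.6], whose proof also turns approximate reflections into approximate translations. The reduction to slopes above $\sqrt2$ follows [BBŠ, §2]. No classification result or technical lemma from these papers is assumed.

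## 2. Tent maps

In §§2–5 all slopes exceed $\sqrt2$. Write $f=f_s$ and $I=I_s$. A *lap* is a maximal interval of monotonicity. We use three elementary facts about intervals $U\subset I$.

**(F1)** *For each $b>0$ there is $N$ such that $f^N(U)=I$ whenever $|U|\ge b$.* If $0\in U\cap f(U)$, then $f^2(U)=I$. Otherwise $|f^2(U)|\ge (s^2/2)|U|$.

**(F2)** *Some subinterval of $U$ is mapped homeomorphically by $f^n$ onto $f^n(U)$.* Keep the longer side at each fold.

**(F3)** *The number $\ell_n$ of laps of $f^n$ is at most $Cs^n$.* The turning points of $f^2$ lie in $\{0,\pm1/s\}$, so they cut an interval of length $L$ into at most $2+sL$ pieces. The images of the laps of $f^n$ have total length $s^{n+1}$. Hence $\ell_{n+2}\le2\ell_n+s^{n+2}$, and $s^2>2$ gives the bound.

If $0$ is not periodic, the turning points of $f^n$ are the interior points $x$ with $f^j(x)=0$ for some $0\le j<n$. The turning values are then among the nonzero numbers $c_1,c_2,\dots$.

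A *branch* is an interval that contains $0$ and is the image under $f^n$ of a lap of $f^n$, for some $n\ge0$. Consider two conditions.

**(A)** The point $0$ is not periodic, and no branch has the form $[-a,a]$.

**(B)** There is $\Lambda$ such that every endpoint $e$ of a branch admits a $j$ with $f^j[0,e]=I$ and $s^j|e|\le\Lambda$.

Condition (A) forces $s<2$, since $I$ is a branch. It holds whenever the critical orbit is infinite, because $c_i=-c_j$ implies $c_{i+1}=c_{j+1}$.

**Theorem 2.** *Let $s,t>\sqrt2$. Suppose that $f_s$ and $f_t$ satisfy (A) and that one of them satisfies (B). If $X_s$ and $X_t$ are homeomorphic, then $s=t$.*

We will see in §6 that (B) holds for Fibonacci-like maps, and for all maps with non-periodic critical point and bounded $Q$. So Theorem 2 also covers long-branched maps with infinite critical orbit, whether recurrent or not.

Condition (A) determines the exactly symmetric intervals.

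**Lemma 3.** *Assume (A). Let $G\subset I$ be a nondegenerate interval with midpoint $z$, and suppose $f^n(z+u)=f^n(z-u)$ whenever $z\pm u\in G$. Then there is $p\ge0$ such that $f^p(z)=0$ and $f^p$ is injective on $G$.*

*Proof.* Since $z$ is a turning point of $f^n$, we have $f^p(z)=0$ for some $p<n$. As $0$ is not periodic, $z$ is not a turning point of $f^p$.

Suppose $f^p$ has a turning point in the interior of $G$, and let $z+u$ be one nearest to $z$. Then $f^p$ is affine on $[z-u,z+u]$, so $f^p(z\pm u)=\pm c_i$ for some $i\ge1$. By symmetry, $z-u$ is a turning point of $f^n$. The orbit of $-c_i$ avoids $0$, so $z-u$ is already a turning point of $f^p$. Thus $[-c_i,c_i]$ is a branch, contrary to (A). ∎

## 3. Limits of approximate symmetries

In this section we assume only that $\sqrt2<s<2$ and that $0$ is not periodic. Put $F=f\times f$.

A *graph* is the graph of a homeomorphism between two nondegenerate closed subintervals of $I$. Its *width* is the length of its domain. A *segment* is the graph of an isometry. Put
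$$E_n(\Gamma)=\max_{(x,y)\in\Gamma}|f^n(x)-f^n(y)|.$$
A segment is *exact* if $E_n(\Gamma)=0$ for some $n$.

**Proposition 4.** *Let $\Gamma_i$ be graphs of width bounded away from zero that converge to $\Gamma$ in the Hausdorff metric. If $E_{n_i}(\Gamma_i)\to0$ for some integers $n_i\ge0$, then $\Gamma$ is an exact segment.*

If $\Gamma'\subset\Gamma$ are graphs, $j\ge1$, and $f^j$ is injective on both projections of $\Gamma'$, we call the graph $F^j(\Gamma')$ a *descendant* of $\Gamma$ at time $j$. Descendants of descendants are descendants, and descendants of segments are segments.

We will show that every inexact segment has a descendant that is inexact by a definite amount. For recurrent critical points this needs an estimate on
$$R_i=\min_{0<j<i}s^{i-j}|c_j|\le 2.$$

**Lemma 5.** *If $\inf_{i\ge1}|c_i|=0$, then $\liminf_i|c_i|^\lambda/R_i=0$ for some $\lambda\in(0,1)$.*

*Proof.* Call $i$ a closest return if $|c_i|\le|c_j|$ for $0<j<i$. There are infinitely many, and $c_i\to0$ along them. For such an $i$, write $R_i=s^m|c_j|$ with $j+m=i$. Then $R_i\ge s^m|c_i|$. Since $f^m$ is $s^m$-Lipschitz,
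$$|c_m|\le|c_i|+s^m|c_j|\le2R_i.$$
Let $q=\inf_m|c_m|^{1/m}$. If $q>0$, choose $\mu\in(0,1)$ with $s^\mu q^{1-\mu}\ge1$. Then
$$2R_i\ge(s^m|c_i|)^\mu(q^m)^{1-\mu}\ge|c_i|^\mu.$$
If $q=0$, use only the infinitely many $i$ with $|c_i|^{1/i}\le|c_l|^{1/l}$ for all $0<l<i$. These are closest returns, and $(2R_i)^2\ge|c_j||c_m|\ge|c_i|$. So $2R_i\ge|c_i|^\mu$ with $\mu=1/2$. In both cases any $\lambda\in(\mu,1)$ works. ∎

Fix constants in the following order.

- Take $\lambda$ from Lemma 5 if $\inf|c_i|=0$, and $\lambda=1/2$ otherwise.
- Take $K$ with $s^K/3\ge s^{\lambda K}$.
- Take $\delta\in(0,1)$ smaller than the distance between any two turning points of $f^K$, and smaller than $\inf|c_i|$ if this is positive.
- By (F1), take a positive multiple $N$ of $K$ such that $f^N(U)=I$ whenever $|U|\ge\delta/2$.

Call a graph *bad* if its width exceeds $\delta/2$ and $E_N>\delta/4$.

**Lemma 6.** *(a) An exact segment of width at least $\delta/2$ has $E_N=0$. (b) Every inexact segment has a bad descendant.*

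*Proof.* (a) Let the segment be the graph of $\theta$ over $U$, and let $n$ be least with $f^n\theta=f^n$. If $n>0$, then $|f^{n-1}\theta|=|f^{n-1}|$ on $U$. Both $f^{n-1}\theta$ and $f^{n-1}$ change sign at each of their finitely many interior zeros, because $0$ is not a turning value. By minimality, $f^{n-1}\theta=-f^{n-1}$ throughout $U$. Hence $f^{n-1}(U)\subset I\cap(-I)\ne I$, so $n\le N$.

(b) *Step 1: growing a segment.* A segment $\Gamma_0$ of width at most $\delta$ is cut into at most three pieces by the turning points of $f^K$ in its two projections. Apply $F^K$ to a widest piece, and shorten the result to width $\delta$ if it is wider. Repeating this gives a *lineage* $\Gamma_0,\Gamma_1,\dots$, whose widths satisfy
$$w_{q+1}\ge\min(\delta,s^{\lambda K}w_q).\tag{2}$$
In particular, $w_q=\delta$ eventually.

Say that a segment has *offset* $a\ge0$ if it lies on a line $y=x\pm a$. Then
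$$\Gamma_q\text{ has offset }a<w_q/3\quad\Longrightarrow\quad\Gamma_{q+1}\text{ has offset }s^Ka.\tag{3}$$
Indeed, the two projections of the chosen piece overlap, so $f^K$ is affine on their union.

Now suppose that $\Gamma$ is an inexact segment with no bad descendant. By (2) it has descendants of width $\delta$. Let $\Gamma_0$ be any one of them. In its lineage,
$$E_0(\Gamma_q)\le E_N(\Gamma_{q-N/K})\le\delta/4\qquad(q\ge N/K).$$
A segment of slope $-1$ and width $\delta$ has $E_0\ge\delta$. So these $\Gamma_q$ all have slope $1$ and offset at most $\delta/4$, and (3) forces their offsets to be zero. Using (3) once more, we conclude:

(i) Some descendant of $\Gamma$ lies on the diagonal.

(ii) No descendant of $\Gamma$ of width $\delta$ has offset in $(0,s^{-N}\delta/4]$.

*Step 2: leaving the diagonal.* A *spoke at $c_i$* is a segment of slope $-1$ with endpoint $(c_i,c_i)$, where $i\ge1$. By (i), some polygonal path $F^j|_\Gamma$ has a side on the diagonal. Since $\Gamma$ is inexact, it also has a side not on the diagonal. Where two such sides meet, one coordinate has a turning point. So some descendant of $\Gamma$ is a spoke.

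A spoke at $c_i$ of width $w$ has as a descendant a spoke at $c_{i+1}$ of width $s\min(w,|c_i|)$. Iterating, we find that for every large $i$ some spoke at $c_i$ of width $R_i$ is a descendant of $\Gamma$.

*Step 3: the contradiction.* Suppose first that $\inf|c_i|>0$. Then $\Gamma$ has a descendant spoke of width $\delta$, which in turn has a descendant spoke of width $\delta$ at time $N$. The first spoke has $E_N\ge2\delta$, so it is bad.

Suppose instead that $\inf|c_i|=0$. Choose a large $i$ with $|c_i|^\lambda/R_i$ small. On the part $|u|\ge|c_i|$ of the spoke $\{(c_i+u,c_i-u)\}$, the two coordinates lie on opposite sides of $0$. So $F$ maps this part to a segment of width $s(R_i-|c_i|)$ and offset $2s|c_i|$.

Thus, for any $\varepsilon\in(0,1/3)$, some descendant of $\Gamma$ has width $w\le\delta$ and offset $a$ with
$$0<a\le a^\lambda\le\varepsilon w.$$
By (2) and (3), these inequalities persist along its lineage while the width is less than $\delta$. The first member of width $\delta$ therefore has offset in $(0,s^K\varepsilon\delta]$. For small $\varepsilon$ this contradicts (ii). ∎

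*Proof of Proposition 4.* Let the graph of $\theta$ have $E_n\le\varepsilon$. If $x,x'$ in its domain lie in one lap of $f^n$, then
$$s^n|\theta x-\theta x'|\ge|f^n\theta x-f^n\theta x'|\ge s^n|x-x'|-2\varepsilon.$$
Summing over laps and using (F3) gives $|\theta x-\theta x'|\ge|x-x'|-2C\varepsilon$ for all $x,x'$ in the domain. The same holds for $\theta^{-1}$. Hence $\Gamma$ is a segment.

Suppose $\Gamma$ is inexact. Then $n_i\to\infty$, and $\Gamma$ has a bad descendant $F^j(\Gamma')$. Shrink $\Gamma'$ slightly at both ends, so that its projections lie in the interiors of laps of $f^j$. Badness is an open condition, so:

(∗) For all large $i$, the graph $\Gamma_i$ has a bad descendant $\Gamma_i'$ at a fixed time $j\ge1$, and $E_{n_i-j}(\Gamma_i')\le E_{n_i}(\Gamma_i)$.

In particular, for each $i$ there are a bad graph $\Theta_i$ and an integer $m_i\ge0$ with $E_{m_i}(\Theta_i)\le1/i$. Choose such a pair with $m_i$ as small as possible. A subsequence of the $\Theta_i$ converges. By the first paragraph, its limit is a segment. This segment has width at least $\delta/2$ and $E_N\ge\delta/4$, so it is inexact by Lemma 6(a). Then (∗) applies to this subsequence and contradicts the minimality of $m_i$. ∎

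## 4. Arcs that are straight in both spaces

Write $X=X_s$, $Y=X_t$, $g=f_t$ and $J=I_t$. Let $h:X\to Y$ be a homeomorphism.

An arc $A\subset X$ is *$k$-straight* if $\pi_k$ is injective on it, and *straight* if this holds for some $k$. It then holds for all larger $k$, and the *length* $|A|=s^k|\pi_kA|$ does not depend on the choice of $k$. Length is additive, and $\operatorname{diam}A\le2|A|$. We use the same terms in $Y$, with $t$ in place of $s$.

**Lemma 7.** *If a subarc $B'$ of an arc $B\subset Y$ contains neither endpoint of $B$, then $B'$ is straight.*

*Proof.* Write $B=[a,b]$ and $B'=[a',b']$, with $a,a',b',b$ in this order along $B$. The fibres of $\pi_n$ have diameters tending to zero. So for all large $n$,
$$a_n\notin\pi_n[a',b]\quad\text{and}\quad b_n\notin\pi_n[a,b'].$$
If $0\in\pi_{n+1}B'$, these two projections contain $[b_n,1]$ and $[a_n,1]$ respectively. This gives both $a_n<b_n$ and $b_n<a_n$. Hence $g$ is injective on $\pi_{n+1}B'$ for all large $n$, and $B'$ is straight. ∎

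**Lemma 8.** *For each $b>0$ there is $\kappa>0$ with the following property. If $A\subset X$ is $k$-straight, $|\pi_kA|\ge b$, and $hA$ is straight, then $|hA|\ge\kappa s^k$. The analogous statement holds for $h^{-1}$.*

*Proof.* On $\pi_kA$, the map $f^k$ has total variation at least $bs^k$ and at most $Cs^k$ laps. Laps with image shorter than $b/(2C)$ contribute at most $bs^k/2$, and each lap contributes at most $2$. So at least $bs^k/4$ laps have image of length at least $b/(2C)$.

These laps give non-overlapping subarcs of $A$ of diameter at least $b/(2C)$. By uniform continuity of $h^{-1}$, their images have diameters, and hence lengths, bounded below by a positive constant. ∎

Below, $\lesssim$ and $\gtrsim$ denote inequalities up to positive factors that do not depend on the indices.

**Proposition 9.** *Suppose $g$ satisfies (A) and (B). Then there are arcs $A_i\subset X$ and integers $k_i,n_i\to\infty$ such that $A_i$ is $k_i$-straight, $hA_i$ is $n_i$-straight, and*
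$$|\pi_{k_i}A_i|\gtrsim1,\qquad|\pi_{n_i}hA_i|\gtrsim1.$$

*Proof.* Let $r=1/(1+s)$ be the fixed point of $f$. Define a continuous injection $\gamma:\mathbb R\to X$ by
$$\pi_k\gamma(u)=r+u(-s)^{-k}\quad\text{whenever }|u|\le rs^k.$$
For $v\ge r$, let $k(v)$ be least with $v\le rs^{k(v)}$. The arc $\gamma[0,v]$ is $k(v)$-straight, with projection of length at least $r/s$. By (F1), the ray $\gamma[0,\infty)$ projects onto $I$ in every coordinate, so it is dense. By Lemmas 7 and 8, $h\gamma[0,v]$ is straight and
$$|h\gamma[0,v]|\gtrsim s^{k(v)}.\tag{4}$$

Put $y=h\gamma(0)$. For large $n$, let $P_n=h\gamma[0,v_n]$ be the longest $n$-straight initial arc of the image ray. The numbers $v_n$ are finite by (4), non-decreasing, and tend to infinity.

Suppose $v_{n-1}<v_n$. Then $P_{n-1}$ is the longest initial subarc of $P_n$ on which $g\circ\pi_n$ is injective. Hence
$$\pi_nP_{n-1}=[y_n,0],\qquad\pi_nP_n=[y_n,e_n],$$
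with $y_n$ and $e_n$ on opposite sides of $0$. Moreover, $e_n$ is an endpoint of a branch. To see this, take $l$ with $v_l>v_n$. By maximality of $P_n$, the interval $\pi_lP_n$ lies in a lap of $g^{l-n}$ and ends at an endpoint of that lap.

Call $n$ *good* if $v_{n-1}<v_n$ and $|e_n|>|y_n|$. We claim that infinitely many $n$ are good. If $n$ is not good, then $\pi_{n-1}P_n=\pi_{n-1}P_{n-1}$. So if the claim fails, $\pi_nP_l=\pi_nP_n$ for all large $n$ and all $l\ge n$. Since the image ray is dense, $\pi_nP_n=J$. Thus $y_n\in\partial J$ for all large $n$. This is impossible, because $g(1)=1-t$ and $g(1-t)$ is interior to $J$.

Let $n$ be good. By (B), there is $j$ with $g^j[0,e_n]=J$ and $t^j|e_n|\le\Lambda$. Put $m=n-j$ and $k=k(v_n)$. By (4),
$$s^k\lesssim|P_n|\le2t^n|e_n|\le2\Lambda t^m.$$
So $k,m\to\infty$ along the good $n$. By (F2), $P_n$ contains an $m$-straight arc $B$ with $\pi_mB=J$. The arc $A=h^{-1}B\subset\gamma[0,v_n]$ is $k$-straight. Lemma 8 for $h^{-1}$ gives $|A|\gtrsim t^m\gtrsim s^k$, that is, $|\pi_kA|\gtrsim1$. The triples $(A,k,m)$ are as required. ∎

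## 5. Proof of Theorem 2

The conclusion of Proposition 9 is symmetric in the two spaces. So it suffices to deduce $t\le s$ from that conclusion and (A).

By Lemma 8 for $h^{-1}$, we have $t^{n_i}\lesssim|A_i|\le 2s^{k_i}$. By (F1) and (F2), we may shrink $A_i$ and lower $k_i$ by a constant so that $\pi_{k_i}$ maps $A_i$ homeomorphically onto $I$. We still have $t^{n_i}\lesssim s^{k_i}$. Consider the embeddings
$$\phi_i=\pi_{n_i}\circ h\circ(\pi_{k_i}|_{A_i})^{-1}:I\to J.$$
Lemma 8 gives
$$\inf_i|\phi_i(U)|>0\quad\text{for every nondegenerate interval }U\subset I.\tag{5}$$

The interval $H_0=[1-s,s-1]$ contains the fixed point $r$ in its interior, because $s^2>2$. Let $\psi(x)=(1-x)/s$ be the inverse branch of $f$ that fixes $r$. Then $H_j=\psi^j(H_0)$ also contains $r$ in its interior, and the midpoints $m_j=\psi^j(0)$ are distinct.

For $k_i\ge j$, the subarc of $A_i$ over $H_j$ is $(k_i-j)$-straight, with projection $H_0$. So Lemma 8 gives
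$$|\phi_i(H_j)|\gtrsim t^{-n_i}s^{k_i-j}\gtrsim s^{-j},\tag{6}$$
with constants independent of both $i$ and $j$.

The two points of $A_i$ over $m_j\pm u\in H_j$ have the same coordinate of index $k_i-j-1$. For fixed $j$, their distance therefore tends to zero as $i\to\infty$, uniformly in $u$. By uniform continuity of $\pi_0\circ h$, the graphs
$$\Gamma_{i,j}=\{(\phi_i(m_j+u),\phi_i(m_j-u)):m_j\pm u\in H_j\}$$
satisfy $E_{n_i}(\Gamma_{i,j})\to0$, where $E$ now refers to $g$.

Pass to a subsequence along which $\phi_i(r)\to z$ and, for every $j$, the graphs $\Gamma_{i,j}$ converge, $\phi_i(H_j)\to G_j$, and $\phi_i(m_j)\to z_j$. By (5), the points $z_j$ are distinct and $z$ is interior to every $G_j$.

By Proposition 4, $\lim_i\Gamma_{i,j}$ is an exact segment. It exchanges the endpoints of $G_j$ and fixes $z_j$, so it is the reflection of $G_j$ about $z_j$. Lemma 3 now gives $p_j\ge0$ such that $g^{p_j}(z_j)=0$ and $g^{p_j}$ is injective on $G_j$. Hence $t^{p_j}|G_j|\le2$, and (6) yields
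$$t^{p_j}\lesssim s^j.$$

The integers $p_j$ are distinct. Indeed, suppose $p_j=p_l=p$ with $j\ne l$. The interiors of $G_j$ and $G_l$ meet, so $g^p$ is injective on their union. But it vanishes at both $z_j$ and $z_l$.

Therefore, for every $M$, one of $p_0,\dots,p_M$ is at least $M$. It follows that $t^M\lesssim s^M$ for all $M$, and so $t\le s$. ∎

## 6. Proof of Theorem 1

**Lemma 10.** *A Fibonacci-like map of slope $s>\sqrt2$ satisfies (A) and (B).*

*Proof.* By definition, $c_n$ is an endpoint of $D_n$. Also $D_{n+1}=f[0,c_n]$ if $0$ is interior to $D_n$, and $D_{n+1}=f(D_n)$ otherwise.

*The point $0$ is not periodic.* Otherwise all multiples of its period are cutting times. Then $Q$ is bounded, hence eventually equal to a constant $l$, and $l\ge1$ by (1). The large cutting times are then the multiples of $d=S_l\ge2$. Some of them have $c_n\ne0$, since $|D_n|$ is bounded. Choose one with $|c_n|$ maximal. As $f^d$ maps $[0,c_n]$ homeomorphically onto $[c_d,c_{n+d}]$, we get $s^d\le2$, a contradiction.

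*A recursion.* Put $a_k=|c_{S_k}|$ and $k'=Q(k+1)\le k$. Condition (1) reads $(k+1)'>k''$ for large $k$. The number $S_{k'}$ is the least $j\ge1$ with $0\in f^j[0,c_{S_k}]$, and $f^{S_{k'}}$ maps $[0,c_{S_k}]$ homeomorphically onto $[c_{S_{k'}},c_{S_{k+1}}]$. Hence
$$s^{S_{k'}}a_k=a_{k'}+a_{k+1}.\tag{7}$$
By induction from $I=[c_{S_0},c_{S_1}]$, every branch is one of the intervals $[c_{S_{k'}},c_{S_{k+1}}]$. Since $f$ is even, the description of $S_{k'}$ also shows that
$$a_k\le a_l\quad\Longrightarrow\quad k'\ge l'.\tag{8}$$

*Condition (A).* A symmetric branch gives $a_{k+1}=a_l$ with $l=k'$. By (8) and (7), the value $a_m$ determines $m'$ and $a_{m+1}$. So the sequence $(m')_{m\ge l}$ is periodic. Being eventually non-decreasing, it is constant, with value $k'=l$. Then $(m+1)'=l=m''$ for all $m\ge l$, contradicting (1).

*Condition (B).* We must bound
$$\Lambda_k=\min\{s^ja_k:f^j[0,c_{S_k}]=I\}.$$
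If $Q$ is bounded, then (7) bounds $a_k$ away from zero, and (F1) suffices.

Otherwise $Q\to\infty$. Let $k$ be large. If $k'<(k+1)'$, then $a_k>a_{k+1}$ by (8). If $k'=(k+1)'$, then (7) shows that $a_k-a_{k+1}$ has the sign of $a_{k+1}-a_{k+2}$. The first case occurs infinitely often, so $(a_k)$ is eventually decreasing. Now (7) gives $a_{k'}>(s^{S_{k'}}-1)a_k>a_k$, so $k'<k$.

Apply (7) at $k+1$ and at $k'$, and use $(k+1)'>k''$:
$$a_{k+1}\le2s^{-S_{k''+1}}a_{k''},\qquad a_{k'}\ge s^{-S_{k''}}a_{k''}.$$
Since $S_{k''+1}-S_{k''}=S_{k'''}$ and $f^{S_{k'}}[0,c_{S_k}]\supset[0,c_{S_{k'}}]$, we obtain
$$\Lambda_k\le\Bigl(1+\frac{a_{k+1}}{a_{k'}}\Bigr)\Lambda_{k'}\le\bigl(1+2s^{-S_{k'''}}\bigr)\Lambda_{k'}.$$
Iterate along $k>k'>k''>\cdots$ until the index falls below a fixed large threshold. The accumulated factor is at most $\prod_l(1+2s^{-S_l})<\infty$. ∎

Lemma 10 and Theorem 2 prove Theorem 1 for slopes above $\sqrt2$. The case $s=1$ is trivial. For the remaining slopes we use two classical facts: $X_s$ is indecomposable for $s>\sqrt2$, and a proper subcontinuum of an indecomposable continuum has empty interior in it.

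Let $f_s$ be Fibonacci-like with $1<s\le\sqrt2$. It exchanges $[c_2,c_4]$ and $[c_3,c_1]$, and $u\mapsto(1-s)u$ conjugates $f_{s^2}$ to $f_s^2$ on $[c_2,c_4]$. Let $\tilde S_k$ and $\tilde Q$ be the cutting times and kneading map of $f_{s^2}$. Then $S_{k+1}=2\tilde S_k$, so $Q(k+1)=\tilde Q(k)+1$ for $k\ge1$. Thus $f_{s^2}$ is Fibonacci-like. Since $f_2$ has $Q\equiv0$ and is not Fibonacci-like, we have $s<\sqrt2$, and therefore $c_4<c_3$.

The points of $X_s$ with no coordinate in the gap $W=(c_4,c_3)$ form two disjoint copies of $X_{s^2}$. Every point of $W$ has exactly one preimage in $I_s$, and it lies in $W$. So each open set $\pi_k^{-1}(W)$ is homeomorphic to an open interval, and no nondegenerate indecomposable subcontinuum can meet it.

By induction, if $\sqrt2<s^{2^m}\le2$, then $f_{s^{2^m}}$ is Fibonacci-like and $X_s$ has exactly $2^m$ maximal nondegenerate indecomposable subcontinua, each homeomorphic to $X_{s^{2^m}}$.

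A homeomorphism between Fibonacci-like cores $X_s$ and $X_t$ therefore forces the same $m$ for both, and gives $X_{s^{2^m}}\cong X_{t^{2^m}}$. By Lemma 10 and Theorem 2, $s^{2^m}=t^{2^m}$. Hence $s=t$. ∎
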